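\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{How Much Recall Does the Folk Theorem Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many past periods must patient players remember in order to sustain a given payoff in a repeated game? I study finite stage games with perfectly observed actions, where players have no clock, no public randomization and no communication. A payoff that lies $\eta$ inside the feasible set and $\varepsilon$ above the mixed minmax levels is attained exactly by a subgame perfect equilibrium with recall $O(1/\eta+\log(1/\varepsilon))$. This holds for any number of players, and neither term can be improved. Consequently, equilibrium payoffs with recall $M$ approach the folk-theorem set at the rate $1/M$, which is optimal, and exponentially fast away from the boundary of the feasible set. Pure strategies can require exponentially longer recall.
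\end{abstract}

\pagebreak

\section{Introduction}

The strategies that prove the folk theorem respond to events in the distant past. Yet many long-run interactions are conducted on the basis of a short record. Old files are deleted, and pricing algorithms are fed a few recent observations, as in Calvano et al.\ (2020). It is known that bounded recall does not overturn the folk theorem, provided the bound is large enough (Barlo et al.\ (2016)). To judge whether a given limit on records restricts behavior, we need to know how large is large enough. To my knowledge, the order of magnitude of the required recall has remained undetermined. This paper determines it.

There are two reasons to expect long recall. First, a payoff near the boundary of the feasible set requires action profiles to be played in precise proportions, and keeping track of proportions involves counting. Second, consider a player whose payoff exceeds his minmax level by $\varepsilon$. Minmaxing him removes only $\varepsilon$ per period, so it takes about $1/\varepsilon$ periods to erase the gain from a deviation. It would seem that his opponents must remember the deviation for that long. If they randomize, they must also be compensated for the actions they happened to draw throughout the punishment. I show that the first reason is valid, whereas the second overstates the need for recall by an exponential factor.\bigskip

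\noindent\textit{Preview of model and results}

\noindent A finite game is repeated with discounting. Players observe realized actions, and their strategies depend only on the last $M$ action profiles. Consider a payoff vector whose distance from the boundary of the feasible set is at least $\eta$, and which gives each player at least $\varepsilon$ more than his mixed minmax level. The main result is that sufficiently patient players can attain it exactly, in subgame perfect equilibrium, with recall
\[
M\leq C\left(\frac{1}{\eta}+\log\frac{1}{\varepsilon}\right),
\]
where $C$ depends only on the stage game. In particular, $M$ does not grow with the discount factor.

Two examples show that each term is needed. A third shows that pure strategies may need recall of order $1/\varepsilon$, even when $\eta$ is fixed and the minmax actions are pure. These results also pin down the worst-case speed at which the set of equilibrium payoffs converges as recall grows.\bigskip

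\noindent\textit{Related literature}

\noindent Sabourian (1998) studied pure-strategy equilibria with a fixed recall. Barlo et al.\ (2009) showed that one period of recall is enough for a folk theorem when action sets are sufficiently rich to encode the history. For finite games, H\"{o}rner and Olszewski (2009) proved a finite-memory folk theorem that covers imperfect public monitoring. Mailath and Olszewski (2011) proved one with essentially strict incentives; their general construction uses calendar time.

The closest work is Barlo et al.\ (2016), who dispense with calendar time, public randomization and communication, as I do. They show that payoffs above the pure minmax can be approximated by pure equilibria with some finite recall, and they extend the result to the mixed minmax using mixed strategies. The present paper adds an explicit bound on recall, together with matching lower bounds, and it attains interior payoffs exactly. In its dependence on $\varepsilon$, the bound is exponentially smaller than what any time-independent pure-strategy construction can guarantee. The exercise is a counterpart of H\"{o}rner and Takahashi (2016), who study how fast equilibrium payoff sets converge as the discount factor tends to one.

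The proof borrows several devices. Blocks in which each player's continuation payoff is chosen by an indifferent opponent come from Piccione (2002), Ely and V\"{a}lim\"{a}ki (2002) and H\"{o}rner and Olszewski (2006). Compensating randomizing punishers is due to Fudenberg and Maskin (1986). Distinctive action patterns that identify the phase of play appear in Barlo et al.\ (2016). The gradual increase of stakes in my two-player punishment is in the spirit of Watson (1999).

\section{A Model}

There are $n\geq 2$ players. Player $i$ has a finite action set $A_i$ with at least two elements, two of which are labeled $0$ and $1$. Let $A=\prod_i A_i$. Stage payoffs are $u_i:A\rightarrow[-1,1]$, and they are extended to mixed actions by taking expectations. Player $i$'s \textit{minmax level} is
\[
\omega_i=\min_{\alpha_{-i}\in\prod_{k\neq i}\Delta(A_k)}\ \max_{a_i\in A_i}u_i(a_i,\alpha_{-i}).
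\]
The feasible set $F$ is the convex hull of $u(A)$. Let $F^{\ast}=\{v\in F\mid v_i\geq\omega_i\text{ for every }i\}$. All distances are in the maximum norm.

The game is played infinitely often, and realized action profiles are publicly observed. A player's payoff is the expectation of $(1-\delta)\sum_{t\geq0}\delta^t u_i(a^t)$, where $\delta\in(0,1)$. A strategy assigns a mixed action to every finite history. Throughout, \textit{equilibrium} means subgame perfect equilibrium.\bigskip

\begin{definition}[Recall]
A strategy has recall $M\geq1$ if it prescribes the same mixed action at any two histories that end with the same $M$ action profiles. An equilibrium has recall $M$ if all of its strategies do.\bigskip
\end{definition}

\begin{definition}[Interior payoffs]
Let $\eta,\varepsilon\in(0,\frac12]$. A vector $v$ is $(\eta,\varepsilon)$-interior if $v+[-\eta,\eta]^n\subseteq F$ and $v_i\geq\omega_i+\varepsilon$ for every $i$.\bigskip
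\end{definition}

Let $E_M$ be the set of vectors $v$ such that, for every $\delta$ sufficiently close to one, $v$ is the payoff of an equilibrium with recall $M$. This set contains the stage game's Nash payoffs and is contained in $F^{\ast}$.\bigskip

\noindent\textit{Benchmark: Perfect recall}

\noindent When $F^{\ast}$ has a non-empty interior, each of its interior points is an equilibrium payoff for sufficiently patient players (Fudenberg and Maskin (1986, 1991)). These are precisely the points that are $(\eta,\varepsilon)$-interior for some $\eta$ and $\varepsilon$.\bigskip

\noindent\textit{Discussion}

\noindent Recall restricts equilibrium strategies only. A player may deviate to any strategy, and incentives must hold after every history. The notion of recall is the one in Barlo et al.\ (2016): a history shorter than $M$ is remembered in full, and afterwards players do not know the date. This is more demanding than implementation by a finite automaton. An automaton can store the identity of a deviator forever, whereas here everything that players need to know must be legible in their recent actions, which the deviator can manipulate.

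\section{Examples}

The examples in this section isolate the two sources of demand for recall. All proofs are in the appendices.

\subsection{Example I: Near the Boundary of the Feasible Set}

Player 1 chooses a row and player 2 chooses a column:
\[
\begin{array}{c|cc}
 & \text{In} & \text{Out}\\ \hline
\text{Honor} & 0,1 & 0,0\\
\text{Cheat} & 1,0 & 0,0
\end{array}
\]
Both minmax levels are zero, and $F^{\ast}=F$ is the triangle spanned by $(0,0)$, $(1,0)$ and $(0,1)$.\bigskip

\begin{proposition}\label{prop boundary}
In Example I, every equilibrium with recall $M$ gives player 2 at most $1-\delta^M/(M+1)$.\bigskip
\end{proposition}

For $\eta\leq\frac14$, the vector $(\eta,1-3\eta)$ is $(\eta,\eta)$-interior. By the proposition, it belongs to $E_M$ only if $M+1\geq 1/(3\eta)$.

To give player 2 almost everything, the players must produce long runs of (Honor, In), with an occasional period in which player 1 is allowed to cheat. They cannot count beyond $M$, and neither of them is willing to end a long run at random. Player 2 has no better continuation to hope for. Player 1 would be indifferent only if he expected to earn nothing, in which case he would rather cheat.

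\subsection{Example II: Near the Minmax Level}

Now consider the following game:
\[
\begin{array}{c|cc}
 & \text{Heads} & \text{Tails}\\ \hline
\text{Heads} & 1,1 & -1,0\\
\text{Tails} & -1,1 & 1,0\\
\text{Quit} & 0,0 & 0,0
\end{array}
\]
Both minmax levels are zero, and $F=[-1,1]\times[0,1]$. The vector $(\varepsilon,\frac34)$ is $(\frac14,\varepsilon)$-interior.\bigskip

\begin{proposition}\label{prop minmax}
In Example II, suppose that $\delta^M>\frac23$. If an equilibrium with recall $M$ gives player 2 at least $\frac34$, then it gives player 1 more than $\frac14\cdot17^{-M}$.\bigskip
\end{proposition}

Thus, $(\varepsilon,\frac34)\in E_M$ only if $M>\log_{17}(1/(4\varepsilon))$. In order to hold player 1 near his minmax level, player 2 must randomize almost evenly. But then any record of length $M$ can arise by chance during a punishment, including one at which player 2 can be exploited.

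\section{General Results}

The main result is that no game requires more recall than these examples suggest, up to a constant factor.\bigskip

\begin{theorem}\label{thm main}
For every stage game there is a constant $C$ with the following property. If $v$ is $(\eta,\varepsilon)$-interior, then $v\in E_M$ for every
\[
M\geq C\left(\frac1\eta+\log\frac1\varepsilon\right).
\]
\end{theorem}

By Proposition \ref{prop boundary}, the first term cannot be replaced by a function that is $o(1/\eta)$. By Proposition \ref{prop minmax}, the second cannot be replaced by a function that is $o(\log(1/\varepsilon))$.

The construction has three parts. Regular play consists of blocks whose length is of order $1/\eta$. At the start of each block, every player uses his action to announce whether his neighbor's continuation payoff will be slightly above or slightly below the target. His own payoff does not depend on his announcement.

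The second part is a punishment that works even after the deviation has been forgotten. With three or more players, each punisher infers what he should be doing from the frequencies of his own recent actions. Logarithmically many observations make mistakes sufficiently rare. The punishment ends when two players happen to produce unlikely patterns at the same time. With two players, each minmaxes the other, and either of them can buy his way out by repeatedly playing an action that exposes him to a loss. His opponent inflicts this loss with a probability that grows geometrically. It starts so low that abandoning the process is never profitable, and it reaches a substantial level after logarithmically many periods.

The third part makes punishers willing to randomize. Most of their actions will have been forgotten by the time regular play resumes. However, after any action, there is a small chance that regular play will resume soon enough for that action to be remembered. In this event, the player receives his compensation, multiplied by the inverse of its probability. The required amounts are large but independent of $\delta$, so patient players can deliver them through the next announcement.\bigskip

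\begin{corollary}\label{cor rate}
Suppose that $F^{\ast}$ has a non-empty interior.\smallskip\newline
$(i)$ There is a constant $C'$ such that, for every $M$, every point of $F^{\ast}$ is within $C'/M$ of $E_M$.\smallskip\newline
$(ii)$ If $v\in F^{\ast}$ lies in the interior of $F$, then there is $c>0$ such that $v$ is within $e^{-cM}$ of $E_M$ for all large $M$.\bigskip
\end{corollary}

Both rates are optimal. In Example I, the point $(0,1)$ is at least $1/(M+1)$ away from $E_M$. In Example II, the point $(0,\frac78)$ is at least $\frac14\cdot17^{-M}$ away from $E_M$.

\section{A Variation: Pure Strategies}

In the standard folk theorem, randomization is useful because it lowers minmax levels. Under bounded recall, it is useful even when these levels are attained by pure actions. Consider the game
\[
\begin{array}{c|cc}
 & \text{Give} & \text{Punish}\\ \hline
\text{Repay} & -1,1 & 0,-1\\
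\text{Keep} & 1,0 & 0,-1
\end{array}
\]
Both minmax levels are zero, and they are imposed by Punish and Keep.\bigskip

\begin{proposition}\label{prop pure}
In this game, every pure-strategy equilibrium with recall $M$ gives player 1 at least $\delta^M/(M+1)$.\bigskip
\end{proposition}

For $\varepsilon\leq\frac1{10}$, the vector $(\varepsilon,\frac14)$ is $(\frac1{10},\varepsilon)$-interior. Patient players who use pure strategies need recall of order $1/\varepsilon$ even to come within $\varepsilon$ of it. By Theorem \ref{thm main}, mixed strategies attain it exactly with recall of order $\log(1/\varepsilon)$.

\section{Conclusion}

Short records limit the two kinds of extreme outcomes in a repeated game to very different degrees. Approaching the boundary of the feasible set can require players to count, and then doubling their recall only halves the remaining gap. Pushing a player toward his minmax level is much less demanding. Away from that boundary, a fixed number of additional periods halves the bound on the gap.

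These conclusions have limits. The lower bounds concern the worst case, and particular games may need less recall. I have not tried to economize on patience, and the compensation scheme may require a great deal of it. Finally, the equilibria rely on exact indifference, and I make no claim about their robustness to private payoff shocks.\bigskip\bigskip

\noindent{\LARGE Appendix I: Proofs}\bigskip

\noindent In what follows, a continuation \textit{value} is an expected discounted sum, without the factor $1-\delta$. Under recall $M$, there are finitely many continuation strategy profiles, so values attain their minimum over histories.\bigskip

\noindent{\large Proposition \ref{prop boundary}}

\noindent Let $L(h)$ be the value of the stream $1-u_2$ after the history $h$. Let $L^{\ast}=\min_hL(h)$ and $\zeta=(1-\delta)L^{\ast}\in[0,1]$. Player 2's equilibrium payoff is at most $1-\zeta$.

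Let $s$ be a history that ends with $M$ plays of (Honor, In). I claim that
\[
L(s)\geq1+\delta L^{\ast}=L^{\ast}+1-\zeta.
\]
If player 2 plays Out with positive probability at $s$, then Out is optimal, and the claim follows. Suppose that he plays In for sure. If Honor had positive probability, player 1's value $V$ at $s$ would satisfy $V=\delta V$, hence $V=0$. But Cheat secures at least $1$. Therefore player 1 cheats for sure, and the claim follows again.

Now start from a history that attains $L^{\ast}$. In the next $M$ periods, either some profile other than (Honor, In) occurs, which contributes at least $\delta^M$ to the sum, or the players reach a history like $s$. Hence $L^{\ast}\geq\delta^M(L^{\ast}+1-\zeta)$. Since $(1-\delta^M)L^{\ast}\leq M\zeta$, we obtain $M\zeta\geq\delta^M(1-\zeta)$, and so $\zeta\geq\delta^M/(M+1)$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{prop minmax}}

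\noindent Let $V(h)$ be player 1's value, $V^{\ast}=\min_hV(h)$, and $e(h)=V(h)-\delta V^{\ast}$. Let $p(h)$ be the probability that player 2 plays Heads, and let $b(h)=|2p(h)-1|$. A myopic best reply earns $b(h)$, hence $b(h)\leq e(h)$. Every action of player 1 earns at least $-b(h)$. Therefore, for each of his actions,
\[
\delta\,\mathbb{E}[V(ha)-V^{\ast}]\leq e(h)+b(h)\leq2e(h).
\]
If $e(h)\leq\frac12$, both columns have probability at least $\frac14$. Since $\delta\geq\frac12$, it follows that $V(ha)-V^{\ast}\leq16e(h)$ for every profile $a$. Also $(1-\delta)V^{\ast}\leq e(h)$, and thus $e(ha)\leq17e(h)$.

Suppose that player 1's payoff is at most $\frac14\cdot17^{-M}$. At a history that attains $V^{\ast}$, we have $e=(1-\delta)V^{\ast}\leq\frac14\cdot17^{-M}$. Every extension of this history by $M$ profiles then satisfies $e\leq\frac14$, hence $p\leq\frac58$. By recall $M$, $p\leq\frac58$ at every history of length at least $M$. Player 2's payoff is then at most $1-\frac38\delta^M<\frac34$. $\blacksquare$\bigskip

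\noindent{\large Theorem \ref{thm main}}

\noindent Fix an $(\eta,\varepsilon)$-interior vector $v$. Constants, including those implicit in $O(\cdot)$, depend only on the stage game. Define
\[
\gamma=\tfrac12\min\{\eta,\varepsilon\},\qquad w_i=v_i-\gamma,\qquad g_i=u_i-w_i,
\]
\[
C_0=4|A|+16,\qquad\Lambda=5C_0+10.
\]
Note that $|g_i|\leq2$ and $w_i\geq\omega_i+\varepsilon/2$. I evaluate player $i$'s payoffs by $g_i$, which does not affect incentives.

It is convenient to define strategies on \textit{pasts}, i.e., sequences of profiles that extend infinitely far to the left. The past of date $t$ ends with the profile played at date $t$. Every object defined below depends on finitely many recent profiles. Finite histories are handled in Step 5.\bigskip

\noindent\textbf{Step 1}: \textit{Blocks}\smallskip

\noindent For $y\in\{0,1\}^n\subseteq A$, say that player $i$ is \textit{high} in $y$ if $y_{i+1}=1$, and \textit{low} otherwise (where $n+1$ stands for $1$). Let $\mathbf0$ and $\mathbf1$ be the constant profiles. Let $T=2k+7$ be the smallest odd integer above $2C_0/\eta$. For each $y$, I construct a \textit{block}
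\[
B^y=(B^y_0,\ldots,B^y_{T-1})=(y,y,\ x^1,x^1,\ \ldots,\ x^k,x^k,\ \mathbf0,\mathbf0,\mathbf1,\mathbf0,\mathbf0)
\]
with two properties:\smallskip

\noindent(B1) If $i$ is low in $y$, the sum of $g_i$ over $B^y$ is negative, and its sum over any initial segment of $B^y$ is at most $C_0$.\smallskip

\noindent(B2) If $i$ is high in $y$, the sum of $g_i$ over $B^y$ exceeds $2\gamma T$.\smallskip

Let $z_i=v_i+\eta$ for high players and $z_i=v_i-\eta$ for low players. Then $z=\sum_a\lambda_au(a)$ for some $\lambda\in\Delta(A)$. Let $x^r$ be a profile $a$ that maximizes $r\lambda_a$ minus the number of occurrences of $a$ among $x^1,\ldots,x^{r-1}$. This maximum is positive. Hence no profile $a$ occurs more than $r\lambda_a+1$ times among $x^1,\ldots,x^r$, and the absolute discrepancies between the counts and $r\lambda$ sum to at most $2|A|$. The seven special entries and a possible incomplete pair add an error of at most $16$. Therefore, the sum of $u_i$ over the first $t$ entries of $B^y$ is within $C_0$ of $tz_i$. Both properties follow, because $z_i-w_i\leq-\eta/2$ for low players and $z_i-w_i\geq2\gamma+\eta/2$ for high players.

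By summation by parts, the bound $C_0$ in (B1) also holds for discounted sums. It likewise holds, for every player, along any initial segment of $B^{\mathbf0}B^{\mathbf0}\cdots$.\bigskip

\noindent\textbf{Step 2}: \textit{Three kinds of pasts}\smallskip

\noindent Fix an integer $\ell\geq3$, and let $Q=\ell T$. A past is \textit{regular} if it ends with $\ell$ blocks followed by a proper, possibly empty, initial segment of a block. The length of this segment is the past's \textit{position}.

In a string of blocks, the only entries that differ from both neighbors are the entries $\mathbf1$ in the third-last place of each block. Hence two such strings that overlap in at least $T+2$ dates have the same block boundaries. In particular, the position is well defined, and so is the current block when the position is positive.

At a regular past, a player \textit{conforms} if he plays his part of the next entry of the current block. At position $0$, both $0$ and $1$ count as conforming. Otherwise he \textit{departs}. If everyone conforms, the next past is regular. If someone departs at date $0$, then
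\begin{equation}\label{no early entry}
\text{none of the pasts of dates }0,1,\ldots,Q-2T\text{ is regular.}
\end{equation}
Indeed, the blocks of such a past would cover the dates $-T-2,\ldots,0$. They would be aligned with the old blocks, so the profile of date $0$ would have been a conforming one.

A regular past whose predecessor is not regular is an \textit{entry}. Every entry has position $0$.

Next, fix an integer $K>Q$ and a set of pasts, referred to as \textit{calls}. A \textit{signal} is a call such that none of the $K$ preceding pasts is a call or is regular. A past is \textit{restarting} if, for some $t\in\{0,\ldots,Q-1\}$, there was a signal $t$ periods earlier, the $t$ profiles played since then are the first $t$ entries of $B^{\mathbf0}B^{\mathbf0}\cdots$, and none of these $t+1$ pasts is regular. Signals are more than $K$ periods apart, so $t$ is unique. At a restarting past, conforming means playing the next entry of that sequence. A past that is neither regular nor restarting is \textit{free}.

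These definitions imply the following transitions. Conforming from a restarting past leads to an entry within $Q$ periods. A departure from a restarting past leads to a free past or an entry. A departure from a regular past leads to a free past. A free past is followed by a free past, an entry, or a restarting past with $t=0$.

Starting from a free past at date $0$, let $S$ be the first date whose past is not free. I refer to the dates $1,\ldots,S$ as a \textit{spell}. If the profile of date $0$ was a departure, then there was a call or a regular past at some date in $\{-Q,\ldots,-1\}$. In this case,
\begin{equation}\label{no early signal}
\text{the spell can end at a restarting past only if }S>K-Q.
\end{equation}

A \textit{punishment scheme} consists of $\ell$, $K$, the set of calls, and a completely mixed action $\sigma_i(h)$ for every player $i$ and free past $h$. Its \textit{memory} is a number $M_0\geq Q$ such that the last $M_0$ profiles determine whether a past is regular, an entry, restarting or free, as well as the conforming actions and $\sigma$. The following lemma is proved in Appendix II.\bigskip

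\begin{lemma}\label{lemma scheme}
There is a punishment scheme, independent of $\delta$, with memory $M_0=O(1/\eta+\log(1/\varepsilon))$, such that the following holds for every player $i$ and every strategy of his, when his opponents follow $\sigma$.\smallskip\newline
(P1) From every free past, $S\leq M_0$ with positive probability.\smallskip\newline
(P2) If the spell follows a departure by player $i$ alone, then
\[
\mathbb{E}\sum_{t=1}^Sg_i(a^t)\leq1-\Lambda\Pr(\mathcal E).
\]
Here $\mathcal E$ is the sure event if he departed from a regular past. If he departed from a restarting past, $\mathcal E$ is the event that the spell ends at a restarting past.\bigskip
\end{lemma}

Fix such a scheme, and extend $\sigma$ to restarting pasts by requiring everyone to conform. There are finitely many strings of length $M_0$, and finitely many pure strategies over $M_0$ periods. Hence the probability in (P1) is bounded away from zero, and $S$ has a geometric tail, uniformly in the initial past and player $i$'s strategy.\bigskip

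\noindent\textbf{Step 3}: \textit{An auxiliary decision problem}\smallskip

\noindent For a non-regular past $h$, let $W_i(h)$ be the largest value of the stream $g_i$ that player $i$ can obtain against $\sigma_{-i}$, when the stream stops at the first entry. Set $W_i=0$ at entries. Then $W_i$ depends on the last $M_0$ profiles. By the Bellman equation, for every non-regular $h$ and every $a_i$,
\begin{equation}\label{slack}
\Delta_i(h,a_i):=W_i(h)-\mathbb{E}_{a_{-i}\sim\sigma_{-i}(h)}\left[g_i(a)+\delta W_i(ha)\right]\geq0.
\end{equation}

I claim that for $\delta$ near one, $W_i$ is bounded uniformly in $\delta$, and
\begin{equation}\label{deterrence}
W_i(h)\leq C_0+6-\Lambda
\end{equation}
whenever $h$ results from a departure by $i$ alone from a regular past.

By the uniform tail bound, for $\delta$ near one the expected discounted and undiscounted sums of $g_i$ over a spell differ by at most $1$. Let $\bar W$ be the maximum of zero and the values of $W_i$ at restarting pasts with $t=0$. By (P2), player $i$'s continuation value after departing from a restarting past is either $0$ or at most $2+(\bar W-\Lambda)\Pr(\mathcal E)$. Starting from a signal, he collects at most $C_0$ while he conforms, and at most $2$ in the period of a departure. Therefore
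\[
\bar W\leq C_0+4+\max\{\bar W-\Lambda,0\}.
\]
Since $\Lambda>C_0+4$, this implies $\bar W\leq C_0+4$. After a departure from a regular past, (P2) gives $W_i\leq2-\Lambda+\bar W$, which proves (\ref{deterrence}).

At any free past, $W_i\leq2\sup\mathbb{E}S+\bar W$. At a restarting past, this bound increases by at most $2Q$. By conforming whenever the past is restarting, player $i$ secures at least $-2(\sup\mathbb{E}S+Q)$. This proves the claim. It follows that $\Delta_i$ is uniformly bounded as well.\bigskip

\noindent\textbf{Step 4}: \textit{Compensation with bounded recall}\smallskip

\noindent Fix $i$. Assign \textit{rank} $0$ to regular pasts. Inductively, a non-regular past $h$ has rank at most $r$ if for every $a_i$ in the support of $\sigma_i(h)$ there is $a_{-i}$ in the support of $\sigma_{-i}(h)$ such that $ha$ has rank at most $r-1$.

Every past has rank at most $M_0+Q$. Otherwise, player $i$ could avoid regular pasts for $M_0+Q$ periods with certainty, using only actions in the support of $\sigma_i$. This contradicts (P1), because such actions conform at restarting pasts. The rank depends on the last $M_0$ profiles. Therefore, for every non-regular $h$ and every $a_i$ in the support of $\sigma_i(h)$, we can select a profile $\phi_i(h,a_i)$ in the support of $\sigma_{-i}(h)$ that strictly lowers the rank, and that depends on $h$ only through its last $M_0$ profiles.

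Define player $i$'s \textit{credit} as follows. If $h$ is not regular, $a_i$ is in the support of $\sigma_i(h)$, and $a_{-i}=\phi_i(h,a_i)$, let
\[
D_i(ha)=\frac{D_i(h)+\Delta_i(h,a_i)}{\delta\,\sigma_{-i}(a_{-i}\mid h)}.
\]
In all other cases, let $D_i(ha)=0$. When we trace this recursion backward, the rank increases at each step, so it stops after at most $M_0+Q$ steps. Thus $D_i$ is well defined, and it depends on the last $2M_0+Q+1$ profiles. It is non-negative and bounded uniformly in $\delta$ near one.

Let $V_i=W_i+D_i$ at non-regular pasts and at entries. By (\ref{slack}), for every non-regular $h$,
\begin{equation}\label{indifference}
\mathbb{E}_{a_{-i}\sim\sigma_{-i}(h)}\left[g_i(a)+\delta V_i(ha)\right]=
\begin{cases}
V_i(h) & \text{if }\sigma_i(a_i\mid h)>0,\\
W_i(h)-\Delta_i(h,a_i) & \text{otherwise.}
\end{cases}
\end{equation}
The second expression is at most $V_i(h)$.\bigskip

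\noindent\textbf{Step 5}: \textit{The equilibrium}\smallskip

\noindent Let $H=2\gamma/(1-\delta)$. For $0\leq t\leq T$, define
\[
Z_i(y,t)=\delta^{-t}\Big(y_{i+1}H-\sum_{s<t}\delta^sg_i(B^y_s)\Big).
\]
Then $Z_i(y,t)=g_i(B^y_t)+\delta Z_i(y,t+1)$ for $t<T$. At a regular past with position $t\geq1$ in the block $B^y$, let $V_i=Z_i(y,t)$. At a regular past with position $0$ that is not an entry, let $V_i=Z_i(y,T)$, where $B^y$ is the block just completed. This completes the definition of $V_i$.

Let $G_i(y)$ denote the sum of $g_i$ over $B^y$, and let $\delta\rightarrow1$. If $i$ is low in $y$, then $Z_i(y,T)\rightarrow-G_i(y)>0$. If he is high, then $Z_i(y,T)-H\rightarrow2\gamma T-G_i(y)<0$. At entries, $V_i=D_i$ is non-negative and bounded, while $H\rightarrow\infty$. Hence, for $\delta$ near one, $V_i\in[0,H]$ at every regular past with position $0$. By (B1), we also have $V_i\geq-2C_0$ at every regular past.

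Strategies are as follows. At non-regular pasts, players follow $\sigma$. At regular pasts with a positive position, they conform. At a regular past $h$ with position $0$, player $i+1$ plays $1$ with probability $V_i(h)/H$, and $0$ otherwise.

Consider player $i$'s incentives at a regular past $h$, taking $V_i$ as his continuation value. At a positive position, conforming yields $V_i(h)$. At position $0$, the profile $y\in\{0,1\}^n$ yields $Z_i(y,0)=y_{i+1}H$. Its expectation is $V_i(h)$, whether player $i$ plays $0$ or $1$. A departure leads to a free past with zero credit. By (\ref{deterrence}), and since $\delta\geq\frac12$, it yields at most
\[
2+\delta(C_0+6-\Lambda)=2-\delta(4C_0+4)\leq-2C_0\leq V_i(h).
\]
Together with (\ref{indifference}), this shows that at every past, each prescribed action yields $V_i(h)$ and no action yields more. For fixed $\delta$, $V_i$ is bounded. It is therefore player $i$'s true continuation value, and there is no profitable one-shot deviation.

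Finally, identify each non-empty finite history $h$ with the past $\cdots B^{\mathbf0}B^{\mathbf0}h$. In the first period, let every player choose $0$ or $1$ with equal probabilities. The calculation for position $0$ applies, and player $i$'s value is $H/2$. We obtain a subgame perfect equilibrium in which his payoff is $w_i+(1-\delta)H/2=v_i$. Its recall is $2M_0+Q+1=O(1/\eta+\log(1/\varepsilon))$. $\blacksquare$\bigskip

\noindent{\large Corollary \ref{cor rate}}

\noindent Fix $v^{\circ}$ that is $(r,r)$-interior for some $r>0$. For $v\in F^{\ast}$ and $t\in(0,1]$, the vector $v^t=(1-t)v+tv^{\circ}$ is $(tr,tr)$-interior, and it is within $2t$ of $v$. By Theorem \ref{thm main}, $v^t\in E_M$ if $M\geq2C/(tr)$. For part $(i)$, take $t=2C/(rM)$. If this number exceeds one, the bound $2t$ holds trivially, because $E_M$ is non-empty.

For part $(ii)$, choose $\eta\in(0,r]$ such that $v+[-\eta,\eta]^n\subseteq F$. Then $v^t$ is $(\eta,tr)$-interior. For large $M$, we can therefore take $t=r^{-1}\exp(1/\eta-M/C)$. $\blacksquare$\bigskip

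\noindent{\large Proposition \ref{prop pure}}

\noindent There is a string $s$ of $M$ profiles, in all of which player 2 plays Punish, after which he plays Give. Otherwise, once he has punished for $M$ periods he would punish forever, and earn less than his minmax level.

Let $V^{\ast}\geq0$ be player 1's lowest continuation value. From any history, he can play his part of $s$ until the first period in which player 2's pure strategy prescribes Give, and play Keep in that period. He waits at most $M$ periods and earns zero while waiting. Hence $V^{\ast}\geq\delta^M(1+\delta V^{\ast})$, which implies $(1-\delta)V^{\ast}\geq\delta^M/(M+1)$. $\blacksquare$\bigskip\bigskip

\noindent{\LARGE Appendix II: Punishment Schemes}\bigskip

\noindent This appendix proves Lemma \ref{lemma scheme}. For each player $j$, fix a profile $m^j$ of mixed actions such that $m^j_{-j}$ holds him to $\omega_j$; the component $m^j_j$ is arbitrary. Let
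\[
\theta=c_{\ast}\varepsilon\eta,\qquad J=\lceil\log_2(1/\theta)\rceil,\qquad N=\lceil4\Lambda/\varepsilon\rceil,
\]
where $c_{\ast}>0$ is a small constant. In particular, I require
\begin{equation}\label{theta}
\theta\leq\frac{\varepsilon}{16n},\qquad(n+2)N\theta\leq\frac1{2\Lambda}.
\end{equation}
A length is \textit{admissible} if it is $O(1/\eta+\log(1/\theta))$, with an implicit constant that does not depend on $c_{\ast}$. Once $c_{\ast}$ is fixed, admissible lengths are $O(1/\eta+\log(1/\varepsilon))$.

Let $U_k$ be the uniform distribution on $A_k$, and let $\tilde m^j_k=(1-\theta)m^j_k+\theta U_k$. Choose a constant $\bar p\in[\frac12,1)$ such that no non-degenerate $m^j_k$ assigns more than $\bar p$ to any action. Let $\ell\geq3$ be the smallest integer with $\bar p^{(\ell-2)(T-1)/2}\leq\theta$. Then $Q=\ell T$ is admissible.\bigskip

\begin{lemma}\label{lemma accident}
Suppose that player $k$ draws $(\ell-2)T$ actions independently from $\tilde m^j_k$. The probability that they form his part of some string of $\ell-2$ blocks is at most $\theta$.\bigskip
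\end{lemma}

\noindent\textbf{Proof}: He must play $0$ and $1$ at two specified dates. If $m^j_k$ is degenerate, one of these actions has probability at most $\theta$. He must also repeat his previous action at $(T-1)/2$ specified dates in each block. If $m^j_k$ is non-degenerate, each repetition has conditional probability at most $\bar p$. $\square$\bigskip

\noindent\textit{Case 1: }$n=2$.

\noindent For each player $i$, let $\hat a^i$ be a profile that minimizes $u_i$. Let $b_i$ be his own action in this profile, and fix another action $b_i'\neq b_i$. Define
\[
c_i=\omega_i-u_i(\hat a^i)\geq0,\qquad\kappa_i=w_i-\omega_i\geq\frac\varepsilon2,\qquad p_i^r=\min\left\{\frac1{10},\ \theta\Big(1+\frac{c_i}4\Big)^r\right\}.
\]
Let $R$ be the smallest integer such that, for both players,
\begin{equation}\label{ramp}
\frac12\sum_{r=0}^{R-1}(\kappa_i+c_ip_i^r)\geq\Lambda.
\end{equation}
If $c_i>0$, then $p_i^r$ reaches $\frac1{10}$ after $O(\log(1/\theta))$ steps. If $c_i=0$, then $\omega_i=\min u_i\leq v_i-\eta$, hence $\kappa_i\geq\eta/2$. In either case, $R$ is admissible.

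Let $K=Q+2J+R$. Player $i$ \textit{calls} when his most recent actions form the word
\[
(b_i')^{2K}\,(b_ib_i')^J\,(b_i)^R,
\]
where exponents denote repetition. A past is a call if at least one player calls. Two calls by the same player are more than $2K$ periods apart. Otherwise, the first $b_i$ of the earlier word would fall within the initial run of $b_i'$ of the later one.

Player $i$ is at \textit{stage} $r\in\{0,\ldots,R-1\}$ if his most recent actions are $(b_ib_i')^J(b_i)^r$. The stage is unique when it exists, because $r$ is the length of his final run of $b_i$. Let $p_i(h)=p_i^r$ if he is at stage $r$, and $p_i(h)=0$ if he is at no stage. At a free past $h$, his opponent $k$ plays
\[
\sigma_k(h)=(1-\theta-p_i(h))\,m^i_k+\theta\,U_k+p_i(h)\,\hat a^i_k.
\]
This scheme has admissible memory, which we take to be at least $2K+2J+R$.\medskip

\noindent\textit{Property (P1).} Start from a free past at date $0$. With positive probability, player $k$ plays his calling word for as long as the spell lasts. Suppose that all pasts are free up to and including the date $t$ at which he completes it. His call at $t$ is not a signal, so there is a call at some date $t'\in\{t-K,\ldots,t-1\}$, which must be player $i$'s. Since calls by the same player are more than $2K$ periods apart, neither player calls at the $K$ dates preceding $t'$. The pasts of these dates are free, because $t>2K$. Hence there is a signal at $t'$, a contradiction.\medskip

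\noindent\textit{Property (P2).} Consider a free past. Let $p$ and $p'$ be the current and next values of $p_i$; the latter is determined by player $i$'s action. If he plays $b_i$, his expected $g_i$ is at most $-\kappa_i+2\theta-c_ip$, and $p'\leq(1+c_i/4)p$. If he plays any other action, his expected $g_i$ is at most $-\kappa_i+2\theta+2p$, and $p'\leq\theta$. Since $4\theta\leq\kappa_i/2$, in both cases
\[
\mathbb{E}[g_i\mid h,a_i]+2(p'-p)\leq-\tfrac12\big(\kappa_i+c_ip\cdot1[a_i=b_i]\big).
\]
Let $X\geq0$ be the sum of $\frac12(\kappa_i+c_ip\cdot1[a_i=b_i])$ over the spell. By (P1), $\mathbb{E}S<\infty$. Summing over the spell and using $0\leq p\leq\frac1{10}$, we obtain
\begin{equation}\label{two player sum}
\mathbb{E}\sum_{t=1}^Sg_i(a^t)\leq\tfrac15-\mathbb{E}X.
\end{equation}
If $S\geq N$, then $X\geq N\varepsilon/4\geq\Lambda$. Consider the three ways in which $\mathcal E$ can occur.

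$(i)$ The spell ends at a restarting past, with a call by player $i$. By (\ref{no early signal}), the last $R$ actions of his word were played during the spell. By (\ref{ramp}), $X\geq\Lambda$.

$(ii)$ The spell ends at a restarting past, with a call by player $k$. By (\ref{no early signal}), he played $(b_kb_k')^J$ during the spell. At free pasts, the probability of each of his actions exceeds its probability under $m^i_k$ by at most $\frac15$. Each pair $b_kb_k'$ therefore has conditional probability at most $(\frac7{10})^2<\frac12$. For any given value of $S$, this ending has probability at most $2^{-J}\leq\theta$.

$(iii)$ The departure was from a regular past, and the spell ends at an entry. By (\ref{no early entry}), the last $\ell-2$ of the entry's $\ell$ blocks were played during the spell. While these blocks are played, player $i$ is at no stage. Indeed, his current run of identical actions begins no earlier than the last two dates of the previous block, and a string of blocks never contains four alternating actions by one player. Hence player $k$ uses $\tilde m^i_k$ at all these dates. By Lemma \ref{lemma accident}, for any given value of $S$, this ending has probability at most $\theta$.

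It follows that $\Pr(X\geq\Lambda)\geq\Pr(\mathcal E)-2N\theta$. By (\ref{theta}), $\mathbb{E}X\geq\Lambda\Pr(\mathcal E)-\frac12$. Substituting into (\ref{two player sum}) gives (P2). $\square$\bigskip

\noindent\textit{Case 2: }$n\geq3$.

\noindent Choose a constant $d>0$ such that, for every $k$, distinct members of $\{m^1_k,\ldots,m^n_k\}$ are at least $3d$ apart. By Hoeffding's (1963) inequality, the frequency of an action in $L$ independent draws differs from its probability by more than $d$ with probability at most $2e^{-2d^2L}$. Let $L$ be the smallest integer such that
\begin{equation}\label{hoeffding}
2n|A|e^{-2d^2L}\leq\theta^{12},
\end{equation}
and let $K=Q+L+J$. These lengths are admissible. In particular, $K\theta\rightarrow0$ as $c_{\ast}\rightarrow0$, uniformly in $\eta$ and $\varepsilon$. We can therefore choose $c_{\ast}$ such that, in addition to (\ref{theta}),
\[
\theta\leq d/4,\qquad nK\theta\leq\tfrac12,\qquad72|A|^4\theta^2\leq\tfrac12.
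\]

Player $k$'s \textit{habit} is the following rule. He finds the $m^j_k$ that is nearest to the empirical distribution of his own last $L$ actions, breaking ties in a fixed order, and plays $\tilde m^j_k$. If this empirical distribution is within $d$ of $\tilde m^j_k$, then the habit prescribes $\tilde m^j_k$.

Play at free pasts is as follows. In the first $L$ periods of a spell that follows a departure, players use $\tilde m^j$, where $j$ is the lowest-indexed player who departed. At all other free pasts, they follow their habits.

To define calls, take any string $s$ of $L$ actions of player $k$. Extend it by repeatedly appending an action that is least likely under his habit. Stop as soon as the appended word has probability at most $\theta$ under the habit, and denote this word by $\psi_k(s)$. Each appended action has probability between $\theta/|A|$ and $\frac12$. Hence $\psi_k(s)$ has length at most $J$, and its probability lies in $[\theta^2/|A|,\theta]$. Player $k$ \textit{knocks} at date $t$ if his actions at dates $t-J+1,\ldots,t$ begin with $\psi_k(s)$, where $s$ consists of his preceding $L$ actions. If he follows his habit at these $J$ dates, then
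\begin{equation}\label{knock}
\theta^2/|A|\leq\Pr(k\text{ knocks at }t\mid\text{play through }t-J)\leq\theta.
\end{equation}
A past is a call if at least two players knock. This scheme has admissible memory, which we take to be at least $3K$.\medskip

\noindent\textit{Property (P1).} Start from a free past at date $0$. Let the opponents of $i$ continue to play as if the spell never ended; this does not affect $S$. Their action processes are then mutually independent, they do not respond to player $i$, and they follow the habits from date $L+1$ on.

By (\ref{knock}), with probability at least $1-nK\theta\geq\frac12$, no opponent knocks at the $K$ dates starting at $L+J$. In this event, there is no call at these dates. Conditional on it, two given opponents both knock $J$ periods after the last of these dates with probability at least $\theta^4/|A|^2$. The first call after the $K$ dates is then a signal, unless the spell has already ended. Hence $S\leq3K$ with probability at least $\theta^4/(2|A|^2)$. This proves (P1). Since $K\leq1/\theta$, it also shows that from every free past,
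\[
\mathbb{E}S\leq\bar S:=6|A|^2\theta^{-5}.
\]

\noindent\textit{Property (P2).} Suppose that player $i$ alone departs at date $0$. For every opponent $k$, take a sequence of independent draws from $\tilde m^i_k$, one for each date $t\geq1$. Let $\tau$ be the first date $t\geq L$ at which, for some opponent $k$, the empirical distribution of the last $L$ draws is farther than $d$ from $\tilde m^i_k$. We may identify the opponents' actions with these draws through date $\min\{S,\tau\}$. At each of these dates, player $i$'s conditional expected $g_i$ is at most $-\varepsilon/2+2n\theta\leq-\varepsilon/4$.

The draws at dates $t-L+1,\ldots,t$ are independent of the event $\{S>t-L\}$. Therefore, by (\ref{hoeffding}),
\[
\Pr(\tau<S)\leq\sum_{t\geq L}\theta^{12}\Pr(S>t-L)\leq\theta^{12}\bar S.
\]
If $\tau<S$, the rest of the spell contributes at most $2\bar S$ in expectation. Since $2\theta^{12}\bar S^2\leq\frac12$,
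\begin{equation}\label{many player sum}
\mathbb{E}\sum_{t=1}^Sg_i(a^t)\leq\frac12-\frac\varepsilon4\,\mathbb{E}\min\{S,\tau\}\leq\frac12-\Lambda\Pr(\min\{S,\tau\}\geq N).
\end{equation}

It remains to bound the probability that $\mathcal E$ occurs while $\min\{S,\tau\}<N$. Fix a date $t<N$. First, $\Pr(\tau=t)\leq\theta$. Second, the spell can end at a restarting past at date $t$ only if some opponent knocks at $t$. By (\ref{no early signal}), $t>L+J$, so (\ref{knock}) applies and this has probability at most $n\theta$. Third, suppose that the departure was from a regular past. By (\ref{no early entry}) and Lemma \ref{lemma accident}, the probability that $t\leq\tau$ and the spell ends at an entry at date $t$ is at most $\theta$.

Summing over $t$ and using (\ref{theta}),
\[
\Pr(\min\{S,\tau\}\geq N)\geq\Pr(\mathcal E)-(n+2)N\theta\geq\Pr(\mathcal E)-\frac1{2\Lambda}.
\]
Substituting into (\ref{many player sum}) gives (P2). $\blacksquare$

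\end{document}
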